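\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1.15in,bottom=1.15in,left=1.17in,right=1.17in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\wt}{\widetilde}
\newcommand{\ttau}{{\widetilde{\tau}}}
\newcommand{\tlambda}{{\widetilde{\lambda}}}
\newcommand{\SL}{\mathsf{SL}}
\DeclareMathOperator{\Ann}{Ann}

\title{Degenerate Schubert Varieties in Type $\mathsf{A}$ via Minors}
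\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chiriv\`\i, Fang and Fourier proved that the PBW degeneration of a Demazure
module or of a Schubert variety attached to a rectangular permutation in
$\mathfrak{S}_{n+1}$ is a Demazure module, respectively a Schubert variety, for
$\mathfrak{sl}_{2n}$. We give a short, self-contained proof. It shows by linear
algebra that the two modules are dual to the same space of products of minors.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

The PBW filtration turns a simple $\mathfrak{sl}_{n+1}$-module into a module over
a polynomial ring. Feigin, Fourier and Littelmann \cite{FFL} found its relations
and a monomial basis, and Feigin \cite{Fei} used it to define the degenerate flag
variety. Cerulli Irelli and Lanini \cite{CL} showed that this variety is a Schubert
variety of larger rank. With Littelmann \cite{CLL} they identified the module with
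a Demazure module; see \cite{EFFS} for partial abelianisations.

Demazure modules can be degenerated in the same way. Fourier \cite{Fou} extended
the basis of \cite{FFL} to those attached to triangular permutations, and
Chiriv\`\i, Fang and Fourier \cite{CFF} extended the results of \cite{CL,CLL} to
the smaller class of rectangular permutations. Their proof, the only one we know
in this generality, first develops the combinatorics of certain ideals of positive
roots of $\mathfrak{sl}_{2n}$. It then treats fundamental weights using the
relations of \cite{FFL}, and passes to all weights using the basis theorem and the
Minkowski property of \cite{Fou}. The arguments of \cite{CLL,EFFS}, which concern
full simple modules, rest instead on the presentation of Demazure modules by
generators and relations. The aim of this note is a proof that needs none of these
tools.

\subsection{Main result}

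We prove the main theorem of \cite{CFF}; the precise form is
Theorem~\ref{Thm:Main}.

\begin{thm}
For a rectangular $\tau\in\mathfrak{S}_{n+1}$ and a dominant integral weight
$\lambda$ of $\mathfrak{sl}_{n+1}$, there are $\ttau\in\mathfrak{S}_{2n}$ and a
dominant integral weight $\tlambda$ of $\mathfrak{sl}_{2n}$ such that
\begin{enumerate}
\item the degenerate Demazure module $V^{-,a}_\tau(\lambda)$ is isomorphic to the
Demazure module $V_\ttau(\tlambda)$;
\item the degenerate Schubert variety $X^a_\tau(\lambda)$ is equivariantly
isomorphic to the Schubert variety $X_\ttau(\tlambda)$.
\end{enumerate}
\end{thm}

From Lie theory we use only the PBW theorem and the standard facts recalled in
Section~\ref{Sec:Statement}. All weights and all rectangular elements, reducible or
not, are handled together. The basis theorem of \cite{FFL,Fou} for these modules
comes out as a corollary.

\subsection{Outline of proof}

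Both modules are quotients of one polynomial ring. We introduce a space $M$ of
products of minors. Expanding a determinant shows that $V_\ttau(\tlambda)$ is dual
to $M$ and that $V^{-,a}_\tau(\lambda)$ maps onto this dual. It remains to check
that
\[
\dim V^{-,a}_\tau(\lambda)\ \leq\ \#\{\text{admissible monomials}\}\ \leq\ \dim M.
\]
For the first inequality we read off a straightening law from one coefficient of a
power of a rank one matrix. For the second we split each admissible monomial into
antidiagonal terms of minors.

Several ingredients come from earlier work. The admissible monomials are those of
Vinberg's conjecture and of \cite{FFL,Fou}, and bounding the dimension from both
sides by their number is the plan of \cite{FFL}. The splitting is Stanley's transfer
map \cite{Sta}, in the marked form of \cite{ABS}. Minors appear as degenerate
Pl\"ucker coordinates in \cite{Fei}, and these coordinates are restricted to
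degenerate Schubert varieties in \cite{Mak}. Abelianising a Lie algebra by doubling
the indices is taken from \cite{CLL}, and Lemma~\ref{Lem:Blocks} restates
\cite[Propositions 3.3 and 3.5]{CFF}. The savings come from the rank one argument,
which replaces the iterated differential operators of \cite{FFL}, from the direct
definition of $\ttau$, and from comparing both modules with $M$ at once.

\subsection{Organisation of paper}

Section~\ref{Sec:Statement} fixes notation. Section~\ref{Sec:Rectangular} describes
the inversions of a rectangular element, and Section~\ref{Sec:Double} defines
$\ttau$ and $\tlambda$. The theorem is proved in Section~\ref{Sec:Proof}.
Section~\ref{Sec:Consequences} records what else the proof gives.

\section{Statement of main result}\label{Sec:Statement}

\subsection{Notations in Lie theory}

We work over $\C$ and write $[k]=\{1,\ldots,k\}$. Let $B\subseteq\SL_{n+1}$ and
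$\fb\subseteq\mathfrak{sl}_{n+1}$ consist of the upper triangular matrices. Let
$e_1,\ldots,e_{n+1}$ be the standard basis of $\C^{n+1}$, and let
$f_{ij}\in\mathfrak{gl}_{n+1}$ send $e_i$ to $e_j$ and the other basis vectors to
$0$.

Write the dominant weight $\lambda$ as a sum of fundamental weights,
\[
\lambda=\varpi_{k_1}+\cdots+\varpi_{k_m},\qquad 1\leq k_1\leq\cdots\leq k_m\leq n,
\]
and put $\mu_i=\#\{t\mid k_t<i\}$. Then
\begin{equation}\label{Eq:Window}
i\leq k_t<j\quad\Longleftrightarrow\quad \mu_i<t\leq\mu_j.
\end{equation}
With $v_k=e_1\wedge\cdots\wedge e_k$, the simple module $V(\lambda)$ is generated by
the highest weight vector
\[
v=v_{k_1}\otimes\cdots\otimes v_{k_m}\ \in\
\Lambda^{k_1}\C^{n+1}\otimes\cdots\otimes\Lambda^{k_m}\C^{n+1}.
\]
All of $\mathfrak{gl}_{n+1}$ acts on this tensor product, and upper triangular
matrices preserve the line $\C v$. \emph{Coordinates} on exterior powers and their
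tensor products always refer to the standard bases.

For $\tau\in\mathfrak{S}_{n+1}$ let
\[
N(\tau)=\{(i,j)\mid i<j,\ \tau(i)>\tau(j)\},\qquad
\n_\tau^-=\operatorname{span}\{f_{ij}\mid (i,j)\in N(\tau)\}.
\]
We use the same letter $\tau$ for a fixed lift to $\SL_{n+1}$. The Demazure module
is $V_\tau(\lambda)=U(\fb)\,\tau v$, and the Schubert variety is
$X_\tau(\lambda)=\overline{B\,[\tau v]}$. The latter lies in the partial flag variety
$\SL_{n+1}[v]\subseteq\mathbb{P}(V(\lambda))$. Since
$\tau^{-1}\fb\tau=\n_\tau^-\oplus(\fb\cap\tau^{-1}\fb\tau)$, and correspondingly for
the groups, one has the usual formulas
\begin{equation}\label{Eq:Twist}
V_\tau(\lambda)=\tau\, U(\n_\tau^-)\,v,\qquad
X_\tau(\lambda)=\tau\,\overline{\exp(\n_\tau^-)\,[v]}.
\end{equation}
A tilde marks the same objects for $\SL_{2n}$.

\subsection{PBW degeneration of Demazure modules}

For a Lie algebra $\fa$, let $U(\fa)_{\leq d}$ be the span of the products of at most
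$d$ elements of $\fa$. Put $F_d=U(\n_\tau^-)_{\leq d}\,v$ and $F_{-1}=0$. The
\emph{degenerate Demazure module} is
\[
V_\tau^{-,a}(\lambda)=\bigoplus_{d\geq0}F_d/F_{d-1}.
\]
It is a graded module over the polynomial ring
$S=S(\n_\tau^-)=\C[f_{ij}\mid(i,j)\in N(\tau)]$, generated by the class $v^a$ of $v$.
Equivalently, it is a module over $\n_\tau^{-,a}$, the space $\n_\tau^-$ with zero
bracket. The \emph{degenerate Schubert variety}
$X^a_\tau(\lambda)\subseteq\mathbb{P}(V_\tau^{-,a}(\lambda))$ is the closure of the
orbit of $[v^a]$ under $\exp(\n_\tau^{-,a})\simeq\mathbb{G}_a^{\ell(\tau)}$.

\subsection{Statement of the main result}

\begin{definition}[\cite{CFF}]
The permutation $\tau$ is \emph{rectangular} if for all $p<i<j<q$
\begin{equation}\label{Eq:Rect}
(p,j),\,(i,q)\in N(\tau)\quad\Longleftrightarrow\quad(p,q),\,(i,j)\in N(\tau).
\end{equation}
\end{definition}

\begin{theorem}[{\cite[Theorem 2.4 and Proposition 5.6]{CFF}}]\label{Thm:Main}
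Let $\tau\in\mathfrak{S}_{n+1}$ be rectangular and $\lambda$ dominant. There are
$\ttau\in\mathfrak{S}_{2n}$, a dominant weight $\tlambda$ of $\mathfrak{sl}_{2n}$ and
an isomorphism of Lie algebras
$\n_\tau^{-,a}\simeq\ttau\,\wt\n_\ttau^-\,\ttau^{-1}\subseteq\wt\fb$ such that
\begin{enumerate}
\item $V_\tau^{-,a}(\lambda)\simeq V_\ttau(\tlambda)$ as $\n_\tau^{-,a}$-modules;
\item $X_\tau^a(\lambda)\simeq X_\ttau(\tlambda)$ as projective
$\mathbb{G}_a^{\ell(\tau)}$-varieties.
\end{enumerate}
\end{theorem}

From now on $\tau$ is rectangular and $N=N(\tau)$.

\section{Rectangular elements}\label{Sec:Rectangular}

Cut $[n+1]$ between $j$ and $j+1$ whenever no $(i,h)\in N$ satisfies $i\leq j<h$. We
call the resulting intervals \emph{blocks}. Each pair in $N$ lies in a single block.

\begin{lemma}\label{Lem:Blocks}
There are subsets $I\subseteq\{1,\ldots,n\}$ and $J\subseteq\{2,\ldots,n+1\}$ such that
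\[
N=\{(i,j)\in I\times J\mid i<j,\ \text{$i$ and $j$ lie in the same block}\}.
\]
\end{lemma}

\begin{proof}
Let $[p,q]$ be a block with $p<q$, and let $j$ be its largest element with
$\tau(j)\leq\tau(p)$. If $j<q$, there is $(i,h)\in N$ with $p\leq i\leq j<h\leq q$.
Then $\tau(h)<\tau(p)$: this is clear if $i\in\{p,j\}$, and otherwise it follows from
\eqref{Eq:Rect} for $p<i<j<h$. This contradicts the choice of $j$, so $j=q$ and
$(p,q)\in N$.

For $p\leq i<j\leq q$ we now have $(i,j)\in N$ if and only if $(i,q),(p,j)\in N$.
Indeed, this is trivial if $i=p$ or $j=q$, and otherwise it is \eqref{Eq:Rect}. So, for
each block $[p,q]$, put into $I$ the $i$ with $(i,q)\in N$ and into $J$ the $j$ with
$(p,j)\in N$.
\end{proof}

\section{From $\SL_{n+1}$ to $\SL_{2n}$}\label{Sec:Double}

Let $D=I\sqcup\{j'\mid j\in J\}$, where the $j'$ are new symbols, so that
$|D|\leq 2n$. We list $D$ in two ways:
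\begin{itemize}
\item in the order induced by $1<2'<2<3'<\cdots<n<(n+1)'$;
\item block by block from left to right, taking in each block first the primed
elements and then the unprimed ones, each in increasing order.
\end{itemize}
Let $\ttau\in\mathfrak{S}_{2n}$ send the position of each element in the first list to
its position in the second, and fix the numbers larger than $|D|$. By
Lemma~\ref{Lem:Blocks}, the two lists disagree exactly on the pairs $\{i,j'\}$ with
$(i,j)\in N$, and $i$ precedes $j'$ in the first list.

Label the first $|D|$ basis vectors of $\C^{2n}$ as $\wt e_d$, $d\in D$, following the
first list. Then $\wt\n_\ttau^-$ has as a basis the matrix units
$\wt f_{ij}\colon\wt e_i\mapsto\wt e_{j'}$ with $(i,j)\in N$. The product of any two of
these matrices is zero. Hence $f_{ij}\mapsto\wt f_{ij}$ is an isomorphism of Lie algebras
\[
\n_\tau^{-,a}\longrightarrow\wt\n_\ttau^-,\qquad x\longmapsto\wt x,
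\]
and $\exp(\wt x)=1+\wt x$. Through it, $S$ acts on every $\mathfrak{sl}_{2n}$-module.

For $k\in[n]$ put $\wt k=|I\cap[k]|+|J\cap[k]|<2n$. The first $\wt k$ elements of the
first list are the $i$ and $j'$ with $i,j\leq k$. With the conventions $\wt\varpi_0=0$
and $\wt v_0=1\in\Lambda^0\C^{2n}$, we set
\[
\tlambda=\wt\varpi_{\wt k_1}+\cdots+\wt\varpi_{\wt k_m},\qquad
\wt v=\wt v_{\wt k_1}\otimes\cdots\otimes\wt v_{\wt k_m}.
\]

\section{Proof of Theorem \ref{Thm:Main}}\label{Sec:Proof}

We show that $v^a$ and $\wt v$ have the same annihilator in $S$.

\subsection{Products of minors}

Write an element of $\n_\tau^-$ as $x=\sum x_{ij}f_{ij}$, with $x_{ij}=0$ for
$(i,j)\notin N$. We pair $S$ with $\C[x_{ij}\mid(i,j)\in N]$ by
$\langle f^{\mathbf s},x^{\mathbf s'}\rangle=\mathbf s!\,\delta_{\mathbf s,\mathbf s'}$,
in multi-index notation. Thus $\langle y^d,\Delta\rangle=d!\,\Delta(y)$ for
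$y\in\n_\tau^-$ and $\Delta$ homogeneous of degree $d$.

A \emph{$k$-minor} is a polynomial $\det(x_{ij})_{i\in A,\,j\in C}$ with
$A\subseteq[k]$, $C\subseteq[n+1]\setminus[k]$ and $|A|=|C|$. The empty minor is $1$.
Let
\[
M=\operatorname{span}\{\Delta_1\cdots\Delta_m\mid\Delta_t\text{ is a $k_t$-minor for each }t\}.
\]
Its orthogonal $M^\perp\subseteq S$ has codimension $\dim M$.

\begin{lemma}\label{Lem:Minors}
We have $\Ann(v^a)\subseteq M^\perp=\Ann(\wt v)$.
\end{lemma}

\begin{proof}
Up to sign, $\exp(\wt x)\,\wt v_{\wt k}$ equals
\[
\bigwedge_{i\in I\cap[k]}\Big(\wt e_i+\sum_{j\in J\setminus[k]}x_{ij}\,\wt e_{j'}\Big)
\ \wedge\bigwedge_{j\in J\cap[k]}\wt e_{j'}.
\]
Its non-zero coordinates are, up to sign, exactly the non-zero $k$-minors. So the
coordinates of
$\exp(\wt x)\,\wt v=\sum_{\mathbf s}x^{\mathbf s}f^{\mathbf s}\wt v/\mathbf s!$ span $M$.
For each coordinate $\xi$ and each $\varphi\in S$ we have
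$\xi(\varphi\,\wt v)=\langle\varphi,\xi(\exp(\wt x)\,\wt v)\rangle$. Therefore
$\Ann(\wt v)=M^\perp$.

Next take $A$ and $C$ as above, and consider the coordinate of
$\exp(x)v_k=\bigwedge_{i\leq k}\exp(x)e_i$ indexed by $([k]\setminus A)\cup C$. It is a
$k\times k$ determinant whose $i$-th column is the projection of
$e_i+xe_i+\cdots$ to these indices. The term $e_i$ survives the projection only for
$i\notin A$. By multilinearity the determinant is
$\pm\det(x_{ij})_{i\in A,\,j\in C}$ plus terms of degree larger than $|A|$.

Consequently, for each product $\Delta=\Delta_1\cdots\Delta_m$ of degree $d$ in the
definition of $M$, there is a linear form $\xi$ such that $\xi(\exp(x)v)$ is $\Delta(x)$
plus terms of degree larger than $d$. This means that for all $x\in\n_\tau^-$
\[
\xi(x^cv)=0\quad(c<d),\qquad\xi(x^dv)=d!\,\Delta(x)=\langle x^d,\Delta\rangle.
\]
The powers $x^c$ span the degree $c$ part of $S$, so the vectors $x^cv$ with $c<d$ span
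$F_{d-1}$. Hence $\xi$ descends to $F_d/F_{d-1}$, and
$\xi(\varphi\,v^a)=\langle\varphi,\Delta\rangle$ for every $\varphi\in S$ of degree $d$.
Since $\Ann(v^a)$ is homogeneous, it is orthogonal to $\Delta$.
\end{proof}

\subsection{Dimension estimation}

\begin{definition}
A \emph{chain} is a non-empty sequence $(i_1,j_1),\ldots,(i_r,j_r)$ of elements of $N$,
all in one block, with $i_1\leq\cdots\leq i_r$ and $j_1\leq\cdots\leq j_r$. Repetitions are
allowed. The chain is \emph{long} if $r>\mu_{j_r}-\mu_{i_1}$. A monomial in $S$ is
\emph{admissible} if it is not divisible by $f_{i_1j_1}\cdots f_{i_rj_r}$ for any long chain.
\end{definition}

The \emph{score} of a monomial $f_{i_1j_1}\cdots f_{i_dj_d}$ or
$x_{i_1j_1}\cdots x_{i_dj_d}$ is the integer $i_1j_1+\cdots+i_dj_d$. Fix the multiset of
first indices and the multiset of second indices. The score is then strictly largest when
they are matched in the same order, and strictly smallest when they are matched in opposite
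orders. This is the rearrangement inequality: it holds because $ij+pq-iq-pj=(p-i)(q-j)>0$
for $i<p$ and $j<q$.

\begin{proposition}\label{Prop:Span}
The vectors $\varphi\,v^a$, for admissible monomials $\varphi$, span $V_\tau^{-,a}(\lambda)$.
\end{proposition}

\begin{proof}
Fix a long chain $(i_1,j_1),\ldots,(i_r,j_r)$, and put $A=\{i_1,\ldots,i_r\}$ and
$C=\{j_1,\ldots,j_r\}$. The space $\fa=\operatorname{span}\{f_{ij}\mid i\in A,\ j\in C\}$ is
closed under matrix multiplication, so it is a Lie subalgebra of $\mathfrak{gl}_{n+1}$. It
is the sum of the subalgebras $\fa^-$ and $\fa^+$ spanned by its $f_{ij}$ with $i<j$ and with
$i\geq j$, respectively. We have $\fa^-\subseteq\n_\tau^-$ by Lemma~\ref{Lem:Blocks}, and
$\fa^+v\subseteq\C v$. By the PBW theorem,
\begin{equation}\label{Eq:PBW}
U(\fa)_{\leq d}\,v=U(\fa^-)_{\leq d}\,v\subseteq F_d.
\end{equation}

Choose a linear form $\eta=\sum_{i\in A}\eta_ie_i^*$ and a vector $u=\sum_{j\in C}u_je_j$,
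and consider the matrix of rank at most one
\[
Y=\sum_{i\in A,\,j\in C}\eta_iu_jf_{ij}\in\fa.
\]
It acts on $\Lambda^k\C^{n+1}$ by $w\mapsto u\wedge\iota_\eta w$, where $\iota_\eta$ is
contraction. From $\iota_\eta(u\wedge w)=\eta(u)w-u\wedge\iota_\eta w$ we get
$Y^2=\eta(u)Y$ on $\Lambda^k\C^{n+1}$, and also $Yv_k=\eta(u)v_k$ for $k\geq j_r$. Moreover
$Yv_k=0$ for $k<i_1$. By \eqref{Eq:Window}, all tensor factors of $v$ are thus eigenvectors
of $Y$, except possibly the $\mu_{j_r}-\mu_{i_1}<r$ factors with $i_1\leq k_t<j_r$.

Let $z_d$ be the sum of the tensors obtained from $v$ by applying $Y$ to $d$ distinct
factors among the latter. Then $z_0=v$, $z_r=0$ and $Yz_d\in(d+1)z_{d+1}+\C z_d$. So $v$
lies in a $Y$-stable space of dimension at most $r$, and $Y^rv$ is a linear combination of
$v,Yv,\ldots,Y^{r-1}v$. By \eqref{Eq:PBW}, $Y^rv\in F_{r-1}$.

Let $y$ be the component of $Y$ in $\fa^-$. In $U(\fa)$ the difference $Y^r-y^r$ lies in
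$U(\fa)_{\leq r-1}\,\fa^++U(\fa)_{\leq r-1}$, which maps $v$ into $F_{r-1}$ by
\eqref{Eq:PBW}. Hence $y^rv\in F_{r-1}$, that is,
\begin{equation}\label{Eq:Relation}
\Big(\sum_{i\in A,\ j\in C,\ i<j}\eta_iu_jf_{ij}\Big)^{r}\in\Ann(v^a)
\qquad\text{for all scalars }\eta_i,u_j.
\end{equation}
The coefficient of $\eta_{i_1}\cdots\eta_{i_r}u_{j_1}\cdots u_{j_r}$ in
\eqref{Eq:Relation} therefore annihilates $v^a$. This coefficient is a positive multiple of
$f_{i_1j_1}\cdots f_{i_rj_r}$ plus multiples of other monomials with the same multisets of
first and second indices, and these have smaller score. So every non-admissible monomial is
congruent modulo $\Ann(v^a)$ to a linear combination of monomials of smaller score.
Induction on the score finishes the proof.
\end{proof}

\begin{proposition}\label{Prop:Count}
There are at most $\dim M$ admissible monomials.
\end{proposition}

\begin{proof}
Let $f_{i_1j_1}\cdots f_{i_dj_d}$ be admissible, with the pairs $(i_h,j_h)$ in weakly
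increasing lexicographic order. Write $g\prec h$ if $g<h$, $j_g\leq j_h$, and the $g$-th and
$h$-th pairs lie in the same block. Give the $h$-th pair the \emph{colour} $t_h$ defined
recursively by
\[
t_h=1+\max\big(\{\mu_{i_h}\}\cup\{t_g\mid g\prec h\}\big).
\]
Tracing the maxima backwards gives $g_1\prec\cdots\prec g_r=h$ with
$t_h=\mu_{i_{g_1}}+r$. The corresponding pairs form a chain, which is not long. Hence
$\mu_{i_h}<t_h\leq\mu_{j_h}$. In particular $t_h\in[m]$, and by \eqref{Eq:Window} every pair
$(i,j)$ of colour $t$ satisfies $i\leq k_t<j$.

Suppose that $g<h$ and $t_g=t_h=t$. The two pairs lie in the block containing $k_t$, and
$g\not\prec h$ since the colours agree. So $j_g>j_h$, and the lexicographic order forces
$i_g<i_h$. Thus the pairs of colour $t$ have distinct first indices, all $\leq k_t$, and
distinct second indices, all $>k_t$, matched in opposite orders. These two index sets
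define a $k_t$-minor $\Delta_t$, which is $1$ if the colour $t$ is unused. Up to sign, its
unique term of smallest score is the product of the $x_{i_hj_h}$ with $t_h=t$. Therefore
$M$ contains
\[
\Delta_1\cdots\Delta_m=\pm\,x_{i_1j_1}\cdots x_{i_dj_d}+\text{terms of larger score}.
\]
Different admissible monomials give different terms of smallest score, so these elements of
$M$ are linearly independent.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:Main}}

By Propositions~\ref{Prop:Span} and~\ref{Prop:Count},
\[
\dim S/\Ann(v^a)\leq\#\{\text{admissible monomials}\}\leq\dim M=\dim S/M^\perp.
\]
Together with Lemma~\ref{Lem:Minors}, this gives
\begin{equation}\label{Eq:Equal}
\Ann(v^a)=M^\perp=\Ann(\wt v).
\end{equation}
So $\varphi\,v^a\mapsto\varphi\,\wt v$ is an isomorphism of $S$-modules from
$V_\tau^{-,a}(\lambda)$ onto $U(\wt\n_\ttau^-)\,\wt v$. It intertwines the actions of
$\exp(\n_\tau^{-,a})$ and $\exp(\wt\n_\ttau^-)$, and it sends $v^a$ to $\wt v$. Hence it
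induces an equivariant isomorphism from $X^a_\tau(\lambda)$ onto
$\overline{\exp(\wt\n_\ttau^-)\,[\wt v]}$. Composing with $\ttau$ and applying
\eqref{Eq:Twist} for $\SL_{2n}$ proves (1) and (2). \qed

\section{Consequences and examples}\label{Sec:Consequences}

The proof also recovers the basis of \cite{FFL,Fou} and the embedding of \cite{Fou} for
rectangular elements, and it gives defining relations. Let $w_0$ be the longest element,
which is rectangular, and write $V^a(\lambda)=V^{-,a}_{w_0}(\lambda)$.

\begin{corollary}
Let $\tau$ be rectangular and $\lambda$ dominant.
\begin{enumerate}
\item The admissible monomials, applied to $v^a$, form a basis of $V_\tau^{-,a}(\lambda)$.
\item The elements \eqref{Eq:Relation}, over all long chains, generate $\Ann(v^a)$.
\item The natural map $V_\tau^{-,a}(\lambda)\to V^a(\lambda)$ is injective. In particular
$X^a_\tau(\lambda)$ is a closed subvariety of the degenerate flag variety
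$X^a_{w_0}(\lambda)$.
\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{Eq:Equal} the two inequalities preceding it are equalities, which gives (1). The
proof of Proposition~\ref{Prop:Span} shows that the admissible monomials span the quotient of
$S$ by the ideal generated by the elements \eqref{Eq:Relation}, so (2) follows from (1). The
space $M_\tau=M$ is the restriction to $\n_\tau^-$ of the corresponding space $M_{w_0}$.
Hence $M_\tau^\perp=M_{w_0}^\perp\cap S$, and (3) follows from \eqref{Eq:Equal} for $\tau$ and
for $w_0$.
\end{proof}

For arbitrary permutations the map in (3) need not be injective \cite{Mak}.

\begin{example}
For $\tau=w_0$ there is one block, with $I=\{1,\ldots,n\}$ and $J=\{2,\ldots,n+1\}$. We get
$\ttau(2i-1)=n+i$, $\ttau(2i)=i$ and $\wt k=2k-1$. This is the case of the degenerate flag
variety, treated in \cite{CL,CLL}.
\end{example}

\begin{example}
The running example of \cite{CFF} is $\tau=43251$ in one-line notation. It has one block,
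with $I=\{1,2,3,4\}$ and $J=\{2,3,5\}$. The two lists are
\[
1,\,2',\,2,\,3',\,3,\,4,\,5'\qquad\text{and}\qquad 2',\,3',\,5',\,1,\,2,\,3,\,4.
\]
So $\ttau=41526738$, and $\varpi_1,\varpi_2,\varpi_3,\varpi_4$ go to
$\wt\varpi_1,\wt\varpi_3,\wt\varpi_5,\wt\varpi_6$. Shifting all indices by one turns the
inversions of $\ttau$ into those found in \cite[Example 4.10]{CFF}.
\end{example}

\end{document}
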